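\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$W^{2,p}$ estimates on $C^{1,\alpha}$ domains]{A Short Proof of $W^{2,p}$ Estimates on $C^{1,\alpha}$ Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary $W^{2,p}$ estimate for nondivergence form elliptic equations on $C^{1,\alpha}$ domains, for all $1<p<\infty$ and $\alpha>1-1/p$. We flatten the gradient of the solution instead of the solution itself. No second derivative of a change of variables appears, so the ordinary graph map suffices. The only tool beyond elementary Sobolev calculus is the Calder\'on--Zygmund inequality in $\R^n$.
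\end{abstract}

\maketitle

\section{Introduction}

This paper derives boundary $W^{2,p}$ estimates on $C^{1,\alpha}$ domains from a first order inequality for vector fields in a half space. The result is the following known theorem, in the form given by Li, Li and Zhang \cite[Theorem 1.1]{LLZ}. Our contribution is the proof.

\begin{thm}\label{main}
Let $1<p<\infty$ and $1-1/p<\alpha\le 1$. Let $T$ be a $C^{1,\alpha}$ boundary portion of a bounded domain $\Omega\subset\R^n$. Consider
$$Lu=a^{ij}D_{ij}u+b^iD_iu+cu,$$
where $a^{ij}\in C(\bar\Omega)$, $b^i,c\in L^\infty(\Omega)$ and, for some $0<\lambda\le\Lambda$,
$$\lambda|\xi|^2\le a^{ij}\xi_i\xi_j\le\Lambda|\xi|^2\quad(\xi\in\R^n),\qquad |a^{ij}|,\,|b^i|,\,|c|\le\Lambda\quad\text{a.e. in }\Omega.$$
If $u,g\in W^{2,p}(\Omega)$ and $f\in L^p(\Omega)$ satisfy $Lu=f$ a.e. in $\Omega$ and $u=g$ on $T$ in the sense of $W^{1,p}(\Omega)$, then every domain $\Omega'\subset\subset\Omega\cup T$ satisfies
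\begin{equation}\label{est}
\|u\|_{W^{2,p}(\Omega')}\le C\left(\|u\|_{L^p(\Omega)}+\|f\|_{L^p(\Omega)}+\|g\|_{W^{2,p}(\Omega)}\right).
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda,\alpha,p,T,\Omega',\Omega$ and the moduli of continuity of $a^{ij}$.
\end{thm}

\begin{re}
$(i)$ The terminology is that of \cite{GT}. Near each point of $T$, the boundary $\partial\Omega$ is contained in $T$ and is a $C^{1,\alpha}$ graph with $\Omega$ on one side. The boundary condition means that $u-g$ is a limit in $W^{1,p}(\Omega)$ of $C^1$ functions vanishing near $T$.

$(ii)$ The choice $T=\partial\Omega$, $\Omega'=\Omega$ gives the global estimate.
\end{re}

Interior $W^{2,p}$ estimates go back to Calder\'on and Zygmund \cite{CZ}. The classical boundary estimate \cite[Theorem 9.13]{GT} assumes that $T$ is $C^{1,1}$, because its proof differentiates the flattening map twice. Maz'ya and Shaposhnikova \cite[Chapter 14]{MS} found sharp conditions on the boundary in terms of Sobolev multipliers. Their theory covers $\alpha>1-1/p$ and shows that the endpoint $\alpha=1-1/p$ must be excluded. Li, Li and Zhang \cite{LLZ} gave a proof without multipliers. They combine boundary $C^{1,\alpha}$ estimates, Green's function bounds and a summation over pairs of Whitney cubes. Their method also yields results for fully nonlinear equations, which we do not consider.

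The shortest earlier route known to us, and the one closest to ours, is regularized flattening. One builds a diffeomorphism by mollifying the boundary at a scale comparable to the distance $t$ from it, and proves that its second derivatives are $O(t^{\alpha-1})$. The transformed equation has a singular drift, which is controlled by a Hardy type inequality. Such maps go back to Ne\v{c}as (see the account in \cite{MS2}) and underlie \cite{MS}; see also Lieberman's regularized distance \cite{Li}. Along these lines, Dong and Kim \cite[Appendix]{DK} sketch a proof for $\alpha>1-1/\max\{n,p\}$. Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV} treat the Laplacian for all $\alpha>1-1/p$, as part of a much stronger weighted theory.

Our idea is as follows. Suppose that $\Omega=\{x^n>\varphi(x')\}$ near $0$ with $D\varphi(0)=0$, and that $u$ is supported near $0$ and vanishes on $\partial\Omega$. Let $\Phi(y',t)=(y',t+\varphi(y'))$. The function $u\circ\Phi$ need not belong to $W^{2,p}$, which is the reason for regularizing $\Phi$. But the vector field
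$$V=(Du)\circ\Phi$$
does belong to $W^{1,p}$, and $DV$ is close to the symmetric matrix $(D^2u)\circ\Phi$. So $\curl V$ is small and $\dv V$ is close to $(\Delta u)\circ\Phi$. In a half space, divergence and curl control the whole gradient of a field whose tangential components vanish on the boundary. The tangential components of $V$ there are $-V_nD_j\varphi$, and we remove them by passing to
$$W=V+V_n\psi,$$
where $\psi$ extends $D\varphi$. We differentiate $\psi$ only once, so it only has to be locally Lipschitz. A single infimum gives such an extension, with $|D\psi|\le Ct^{\alpha-1}$, and $t^{\alpha-1}\in L^p(0,1)$ exactly when $\alpha>1-1/p$.

Compared with regularized flattening, there is thus no mollification, no regularized map to construct and invert, no second order chain rule and no transformed equation. The weight $t^{\alpha-1}$ is common to both proofs, and we handle it by the fundamental theorem of calculus.

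The separate ingredients are classical. Lemma \ref{dc} is the flat $L^p$ case of the Friedrichs--Gaffney inequality \cite{Fr,Ga}, and the infimum in Lemma \ref{ext} is McShane's \cite{Mc}. That $Du$ is normal to the boundary is the basis of the $W^{2,2}$ estimates in \cite[Chapter 3]{Gr} and of the counterexamples in \cite{Co}. The cutoff argument in Section 4 is standard (cf. \cite{GT,Kr}). We have not seen these ingredients combined in this way before.

Section 2 contains three lemmas. Section 3 proves the key estimate, for constant coefficients. Section 4 deduces Theorem \ref{main}.

\medskip
\noindent\textbf{Notation.}\\
1. $x=(x',x^n)$, $y=(y',t)$ and $\R^n_+=\{t>0\}$. The standard basis is $e_1,\dots,e_n$.\\
2. $B_r\subset\R^n$ and $B_r'\subset\R^{n-1}$ are balls centered at $0$, and $\Omega_r=\Omega\cap B_r$.\\
3. For a vector field $W$, $(DW)_{ij}=D_iW_j$ and $\curl W=DW-(DW)^{\top}$.\\
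4. Matrices carry the Euclidean norm of their entries. Repeated indices are summed.\\
5. For $h\in W^{1,p}(\R^n_+)$ we use the representative that is absolutely continuous on almost every vertical half line. Then $t\mapsto h(\cdot,t)$ is continuous from $[0,\infty)$ to $L^p(\R^{n-1})$, and $h(\cdot,0)$ is the trace of $h$.

\section{Preliminary results}

We use the Calder\'on--Zygmund inequality in the following form (see \cite{CZ} and \cite[Section III.1]{St}): \emph{for $1<p<\infty$, the Fourier multiplier operators $R_{kj}$ with symbols $\xi_k\xi_j/|\xi|^2$ are bounded on $L^p(\R^n)$.}

\begin{lemma}\label{dc}
Let $1<p<\infty$ and let $A$ be a constant symmetric matrix with eigenvalues in $[\lambda,\Lambda]$. If $W\in W^{1,p}(\R^n_+;\R^n)$ and $W_1,\dots,W_{n-1}$ have zero trace, then
$$\|DW\|_{L^p(\R^n_+)}\le C\left(\|\tr(A\,DW)\|_{L^p(\R^n_+)}+\|\curl W\|_{L^p(\R^n_+)}\right),$$
where $C$ depends only on $n,\lambda,\Lambda$ and $p$.
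\end{lemma}

\begin{proof}
First let $A=I$. Extend $W_1,\dots,W_{n-1}$ oddly and $W_n$ evenly in $t$. Then $W\in W^{1,p}(\R^n;\R^n)$, and $|\dv W|$ and $|\curl W|$ are even in $t$. The estimate follows from the identity
$$D_kW_j=R_{kj}(\dv W)+R_{ki}(D_iW_j-D_jW_i).$$
This holds for $W\in C_c^\infty$ by taking Fourier transforms, and in $W^{1,p}$ by density.

In general, write $A=SS^{\top}$ with $S$ upper triangular with positive diagonal (Cholesky factorization). Then $S$ maps $\R^n_+$ onto itself. Put $Z(y)=S^{\top}W(Sy)$. The component $Z_j$ involves only $W_1,\dots,W_j$, so it has zero trace for $j<n$. Moreover,
$$DZ=S^{\top}(DW)S,\qquad \dv Z=\tr(A\,DW),\qquad \curl Z=S^{\top}(\curl W)S,$$
with the right sides evaluated at $Sy$. Now apply the first case to $Z$.
\end{proof}

\begin{lemma}\label{ext}
Let $0<\alpha\le1$ and suppose that $|\phi(y')-\phi(z')|\le K|y'-z'|^\alpha$ on $\R^{n-1}$. Then
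$$\psi(y)=\inf_{z'\in\R^{n-1}}\left\{\phi(z')+K|y-(z',0)|^\alpha\right\}$$
is locally Lipschitz in $\R^n_+$, and
\begin{equation}\label{psi}
0\le\psi(y',t)-\phi(y')\le Kt^\alpha,\qquad |D\psi(y',t)|\le Kt^{\alpha-1}\ \text{ a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Every term of the infimum is at least $\phi(y')$, and the term with $z'=y'$ equals $\phi(y')+Kt^\alpha$. For $s>0$, every term is Lipschitz in $y$ on $\{t>s\}$ with constant $Ks^{\alpha-1}$, and hence so is the infimum.
\end{proof}

The last lemma is the usual interpolation inequality. It is needed only for localization.

\begin{lemma}\label{int}
Let $G=\R^n$, or $G=\{x^n>\varphi(x')\}$ with $\varphi$ Lipschitz with constant $K$. For $v\in W^{2,p}(G)$ and $\varepsilon>0$,
$$\|Dv\|_{L^p(G)}\le\varepsilon\|D^2v\|_{L^p(G)}+C\varepsilon^{-1}\|v\|_{L^p(G)},$$
where $C$ depends only on $n$ and $K$.
\end{lemma}

\begin{proof}
The vectors $e_n$ and $e_i+Ke_n$ $(i<n)$ form a basis, and each such vector $e$ satisfies $G+se\subset G$ for $s\ge0$. For $h>0$ and a.e. $x\in G$, Taylor's formula gives
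$$hD_ev(x)=v(x+he)-v(x)-\int_0^h(h-s)D_{ee}v(x+se)\,ds.$$
Hence $\|D_ev\|_{L^p(G)}\le2h^{-1}\|v\|_{L^p(G)}+h|e|^2\|D^2v\|_{L^p(G)}$. Take $h$ to be a small multiple of $\varepsilon$.
\end{proof}

\section{$W^{2,p}$ estimate for constant coefficients on a $C^{1,\alpha}$ domain}

\begin{thm}\label{key}
Let $1<p<\infty$, $1-1/p<\alpha\le1$ and let $A$ be as in Lemma \ref{dc}. Let $G=\{x^n>\varphi(x')\}$, where $\varphi\in C^1(\R^{n-1})$ satisfies
$$\varphi(0)=0,\quad D\varphi(0)=0,\quad |D\varphi|\le K,\quad |D\varphi(x')-D\varphi(z')|\le K|x'-z'|^\alpha.$$
If $Kr^\alpha\le1$ and $v\in W^{2,p}(G)\cap W^{1,p}_0(G)$ vanishes outside $B_r$, then
\begin{equation}\label{keyest}
\|D^2v\|_{L^p(G)}\le C_0\left(\|\tr(AD^2v)\|_{L^p(G)}+Kr^\alpha\|D^2v\|_{L^p(G)}\right),
\end{equation}
where $C_0$ depends only on $n,\lambda,\Lambda,\alpha$ and $p$.
\end{thm}

\begin{proof}
The map $\Phi(y',t)=(y',t+\varphi(y'))$ is bi-Lipschitz from $\R^n_+$ onto $G$ and preserves volume. Set
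$$U=v\circ\Phi\in W^{1,p}_0(\R^n_+),\qquad V=(Dv)\circ\Phi\in W^{1,p}(\R^n_+;\R^n),\qquad H=(D^2v)\circ\Phi.$$
On $B_r'$ we have $|D\varphi|\le Kr^\alpha\le1$ and $|\varphi|\le r$. So $U$, $V$ and $H$ vanish outside $Q=B_r'\times(0,2r)$. With the convention $D_n\varphi=0$, the chain rule gives
\begin{equation}\label{chain}
D_jU=V_j+D_j\varphi\,V_n,\qquad D_iV_j=H_{ij}+D_i\varphi\,H_{nj}.
\end{equation}
For $j<n$ let $\psi_j$ be the extension of $D_j\varphi$ from Lemma \ref{ext}, and let $\psi_n=0$. Define
$$W_j=V_j+\psi_jV_n,\qquad j=1,\dots,n.$$

(i) \emph{$DW$ is close to $H$.} By \eqref{chain}, $DW=H+E$ with
$$E_{ij}=D_i\varphi\,H_{nj}+\psi_jD_iV_n+V_nD_i\psi_j.$$
In $Q$ we have $|DV|\le2|H|$ and, by \eqref{psi}, $|\psi_j|\le3Kr^\alpha$. Therefore
$$|E|\le CK\left(r^\alpha|H|+t^{\alpha-1}|V_n|\right).$$
Since $V_n(y',t)=-\int_t^{2r}H_{nn}(y',s)\,ds$ in $Q$, H\"older's inequality gives
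$$\int_Qt^{(\alpha-1)p}|V_n|^p\le(2r)^{p-1}\int_0^{2r}t^{(\alpha-1)p}\,dt\int_Q|H|^p=\frac{(2r)^{\alpha p}}{1-(1-\alpha)p}\int_Q|H|^p.$$
This is the only place where $\alpha>1-1/p$ is used. We conclude that $W\in W^{1,p}(\R^n_+;\R^n)$ and
\begin{equation}\label{E}
\|E\|_{L^p(\R^n_+)}\le CKr^\alpha\|H\|_{L^p(\R^n_+)}.
\end{equation}

(ii) \emph{$W_j$ has zero trace for $j<n$.} By \eqref{chain}, for a.e. $t>0$,
$$W_j(\cdot,t)=D_j\big(U(\cdot,t)\big)+\big(\psi_j(\cdot,t)-D_j\varphi\big)V_n(\cdot,t)\quad\text{in }\R^{n-1}.$$
Let $t\to0$ through such values. Since $U(\cdot,t)\to0$ in $L^p(\R^{n-1})$, the first term on the right tends to $0$ in the sense of distributions. The second is $O(t^\alpha)$ in $L^p(\R^{n-1})$ by \eqref{psi}. Hence $W_j(\cdot,0)=0$.

We may now apply Lemma \ref{dc} to $W$. As $H$ is symmetric, $\curl W=E-E^{\top}$. Thus, with norms in $L^p(\R^n_+)$,
$$\|H\|\le\|DW\|+\|E\|\le C\left(\|\tr(AH)\|+\|E\|\right).$$
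Together with \eqref{E}, this is \eqref{keyest}, because $\Phi$ preserves volume.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to freeze the coefficients and localize. We may assume that $a=(a^{ij})$ is symmetric. Replacing $u$ by $u-g$ and $f$ by $f-Lg$, we may also assume that $g=0$. Put
$$N=\|u\|_{L^p(\Omega)}+\|f\|_{L^p(\Omega)}.$$
Since $\overline{\Omega'}$ is a compact subset of $\Omega\cup T$, it suffices to prove that for each $x_0\in\Omega\cup T$,
\begin{equation}\label{loc}
\|u\|_{W^{2,p}(\Omega\cap B_{r/2}(x_0))}\le CN,
\end{equation}
with $r>0$ and $C$ depending only on $x_0$ and the quantities listed in the theorem. Translate so that $x_0=0$.

(i) \emph{Freezing the coefficients.} If $0\in T$, rotate so that $e_n$ is the inner normal at $0$, and multiply the local graph function by a cutoff. We obtain $G$ and $K$ as in Theorem \ref{key}, and $R\in(0,1]$ with $\Omega_R=G\cap B_R$ and $\partial\Omega\cap B_R\subset T$. If $0\in\Omega$, choose $R\in(0,1]$ with $B_R\subset\Omega$, and put $G=\R^n$ and $K=0$. Then \eqref{keyest} still holds, by Lemma \ref{dc} applied to a translate of $Dv$ supported in $\R^n_+$.

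In both cases take $A=a(0)$, and fix $r\in(0,R)$ so small that $Kr^\alpha\le1$ and
$$C_0\Big(Kr^\alpha+\sup_{\Omega_r}|a-a(0)|\Big)\le\frac12.$$
By \eqref{keyest}, every $v\in W^{2,p}(G)\cap W^{1,p}_0(G)$ that vanishes outside $B_r$ satisfies
\begin{equation}\label{var}
\|D^2v\|_{L^p(G)}\le2C_0\|a^{ij}D_{ij}v\|_{L^p(\Omega_r)}.
\end{equation}

(ii) \emph{Cutting off.} For $k\ge0$ let $r_k=(1-2^{-k-1})r$. Choose $\zeta_k\in C_c^\infty(B_{r_{k+1}})$ with
$$0\le\zeta_k\le1,\qquad \zeta_k=1\text{ in }B_{r_k},\qquad |D\zeta_k|\le C2^k,\qquad |D^2\zeta_k|\le C4^k.$$
Let $v_k=\zeta_ku$ in $\Omega_r$ and $v_k=0$ in $G\setminus B_r$. The boundary condition gives $v_k\in W^{2,p}(G)\cap W^{1,p}_0(G)$. In $\Omega_r$,
$$a^{ij}D_{ij}v_k=\zeta_k(f-b^iD_iu-cu)+2a^{ij}D_i\zeta_kD_ju+u\,a^{ij}D_{ij}\zeta_k,$$
and $Du=Dv_{k+1}$ on the support of $\zeta_k$. Apply \eqref{var}, and then Lemma \ref{int} with $\varepsilon$ a small multiple of $2^{-k}$. With norms in $L^p(G)$, we get
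$$\|D^2v_k\|\le C\left(4^kN+2^k\|Dv_{k+1}\|\right)\le\frac18\|D^2v_{k+1}\|+C4^kN.$$
The number $M=\sup_k4^{-k}\|D^2v_k\|$ is finite because $u\in W^{2,p}(\Omega)$. The last inequality gives $M\le M/2+CN$, so $\|D^2v_0\|\le M\le CN$. Lemma \ref{int} then gives $\|Dv_0\|\le CN$. Since $v_0=u$ in $\Omega_{r/2}$, this proves \eqref{loc}, and hence \eqref{est}. \qed

\end{document}
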